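# Keeping the Players Honest: Neighboring Nim is EXPTIME-Complete on a Fixed Graph

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the complexity of Neighboring Nim, a problem open since 2011. In this game, Nim heaps sit on the vertices of a graph, and each move must be made at or next to the previous one. Burke and George proved that it is PSPACE-hard and asked whether it belongs to PSPACE.

We prove that it is EXPTIME-complete. Hardness holds on **one fixed graph**, with only the binary heap sizes as input, and every algorithm for that graph needs exponential time. The same is true of Vertex NimG without loops, which answers a second question of theirs. In contrast, both games are polynomial-time solvable on bipartite graphs, and our hard graph is bipartite apart from heaps of size at most two.

## 1 Introduction

A short description does not promise a short game. Ten digits can specify a heap that two players would need a lifetime to empty. In Nim this causes no difficulty, because Bouton's rule [1] reads the winner directly from the digits. In this paper, we show that once each move is required to stay near the previous one, no comparable shortcut exists.

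### 1.1 Heaps with Neighbors

**Definition 1.1 (Vertex NimG).** Let $G=(V,E)$ be an undirected graph, possibly with loops. A position $(w,v)$ consists of heap sizes $w:V\to\mathbb N$ and a token on a vertex $v$. A move *enters* a neighbor $u$ of $v$: it puts the token on $u$ and removes any positive number of stones from $u$. A player who cannot move loses. *Neighboring Nim* is the case in which every vertex has a loop.

Heap sizes are written in binary. Ordinary Nim is Neighboring Nim on a complete graph.

Fukuyama [8] studied Nim with heaps on edges, and Stockman [14] placed them on vertices. Definition 1.1 is the "move, then remove" form of the vertex game. Duchêne and Renault [6] solved the "remove, then move" form in polynomial time. When all heaps have size at most one, our game is Undirected Vertex Geography, which Fraenkel, Scheinerman and Ullman [7] solved by matchings.

### 1.2 Outstanding Questions About Long Games

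Burke and George [4] proved that Neighboring Nim is PSPACE-complete when heaps have size at most two. With binary heaps, a play can be exponentially long, and the usual polynomial-space search fails. They gave arguments for both possible answers to the following question, which they ranked first among their open problems.

**Open Question 1** ([4, Problem 6.1]). *Is Neighboring Nim in PSPACE?*

**Open Question 2** ([4, Problem 6.3]). *What is the complexity of Vertex NimG on graphs without loops?*

Renault and Schmidt [12] record PSPACE-hardness both with and without loops. To our knowledge, no stronger bound was known. The question of exponentially large heaps was raised again in [2].

Some other games on a fixed number of heaps are known to be hard. Larsson and Wästlund [10] proved undecidability results for invariant heap games, and Gurvich and Vyalyi [9] proved exponential lower bounds for multidimensional subtraction games. Those constructions write a computation into a finite table of moves, each of which may change several heaps.

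Neighboring Nim offers no such control. A move changes one heap, by an amount of the player's choosing, and every edge can be crossed backwards. Known gadgets that give an edge a direction are consumed on first use, whereas a long computation must use the same edge exponentially often.

### 1.3 Our Contributions

**Exponential Time on a Fixed Board.** Our main theorem settles both questions.

**Theorem 1.1 (One Board Suffices).** *There are a finite graph $G$ and a start vertex with the following property. For any placement of loops on $G$, deciding the winner from heap sizes of total bit length $n$ is EXPTIME-complete. The problem is solvable in time $2^{O(n)}$, and for some $\varepsilon>0$ it is not solvable in time $O(2^{\varepsilon n})$.*

Thus Neighboring Nim is in PSPACE if and only if PSPACE = EXPTIME. The time lower bound is unconditional.

**Tractable Terrain.** Large heaps alone do not make the game hard.

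**Theorem 1.2 (Bipartite Boards).** *On bipartite graphs, with loops added at any vertices, the winner can be found in polynomial time.*

**A Referee Made of Small Heaps.** Our main tool, Theorem 3.1, enforces extra rules on a bipartite board. A player who sees a rule broken can stop the simulation and win an easily solved bipartite game instead. A false accusation loses. The referee is untouched as long as the rules are obeyed, so it can supervise exponentially many moves.

We use several earlier devices. Matching strategies come from [7], and checking whether a vertex has been visited goes back to Schaefer [13]. Our one-use arc is a shortened form of the gadget in [4]; a similar triangle appears in [12]. Burke, Ferland and Teng [3] made a matching-solvable game PSPACE-hard through an unused threat, a shared pass, that rules out unwanted moves. Our referee also acts through an unused threat.

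## 2 The Value of a Move

Call a vertex $u$ *good* at $w$ if some move entering $u$ leaves a position that the next player loses. A position is a win for the player to move exactly when some neighbor of the token is good.

**Lemma 2.1 (Loops Are Harmless).** *Whether $u$ is good at $w$ does not depend on the loops.*

*Proof.* We induct on the number of stones. Call $c<w(u)$ *quiet* if, after $u$ is reduced to $c$, no neighbor other than $u$ is good. By induction, this notion does not depend on the loops.

Without a loop at $u$, the winning reductions are exactly the quiet ones. With a loop, every winning reduction is quiet. The least quiet reduction is also winning, because any further reduction of $u$ leaves a good neighbor. In both cases, $u$ is good exactly when a quiet value exists. ∎

From now on, graphs have no loops unless we say otherwise.

Let $B$ be bipartite. A *cover* is a vertex cover $C$ of $B$. Its weight is $w(C)=\sum_{v\in C}w(v)$, and $\tau(w)$ denotes the minimum weight. A *matching* is a set of disjoint pairs of stones, each pair taken from adjacent heaps. By the König–Egerváry theorem, a maximum matching has size $\tau(w)$. It therefore pairs every stone in a minimum cover with a stone outside that cover.

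**Lemma 2.2 (Cover Criterion).** *A vertex $u$ of $B$ is good if and only if it lies in no minimum cover.*

*Proof.* Suppose that $u$ lies in a minimum cover $C$, and fix a maximum matching. The opponent answers each move into $C$ by taking the partner of one of the stones just removed. That partner is still present. It lies outside $C$, so the next move must enter $C$ again. The opponent always has a reply, and hence $u$ is not good.

Suppose that $u$ lies in no minimum cover. Then $w(u)>0$. After one stone is removed from $u$, each old minimum cover is still minimum, and it contains all neighbors of $u$. By the first paragraph, no neighbor is good. ∎

*Proof of Theorem 1.2.* By Lemmas 2.1 and 2.2, $u$ is good exactly when $w(u)$ plus the minimum cover weight of $B-u$ exceeds $\tau(w)$. Both minima can be computed by minimum cuts. ∎

Call $w$ *$\kappa$-balanced* if a maximum matching misses at most $\kappa$ stones on each side of $B$. Equivalently, each side weighs at most $\tau(w)+\kappa$. Set
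$$R=2\kappa+|V(B)|(\kappa+2).$$

**Lemma 2.3 (Overdraft).** *Let $w'$ arise from $\kappa$-balanced heaps $w$ by removing $j\ge0$ stones from $z$.*

*(a) The side containing $z$ weighs at most $\tau(w')+\kappa$.*

*(b) If $j\ge R$, some maximum matching for $w'$ misses at least $\kappa+2$ stones of a single neighbor of $z$.*

*Proof.* For (a), the side loses $j$ stones, while $\tau$ drops by at most $j$.

For (b), delete the $j$ stones from a maximum matching for $w$. At least $j-\kappa$ stones in neighbors of $z$ become unmatched. At most $\kappa$ stones are unmatched on the side of $z$, so at most $\kappa$ augmentations make the matching maximum again. Each augmentation uses one unmatched stone on each side. At least $j-2\kappa\ge|V(B)|(\kappa+2)$ stones in neighbors of $z$ remain unmatched. ∎

## 3 A Referee Made of Small Heaps

A *test* is a pair $t=(u,\lambda)$, where $u\in V(B)$ and $\lambda:V(B)\to\mathbb N$. It *holds* at $w$ if $u$ lies in no cover minimizing $w(C)-\lambda(C)$.

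Tests can be played out. Attach $\lambda(v)$ leaves, each with one stone, to every vertex $v$. The cheapest extension of a cover $C$ to this larger graph weighs $w(C)-\lambda(C)+\lambda(V(B))$. By Lemma 2.2, the test holds exactly when $u$ is good in the larger graph.

Write $\mathbf 1_X$ for the indicator function of a vertex or set $X$. The *surplus test* $\sigma_s=(s,\kappa\mathbf 1_s)$ holds exactly when every cover containing $s$ weighs more than $\tau(w)+\kappa$. In the setting of Lemma 2.3, part (a) shows that **$\sigma_s$ fails for every $s$ on the side of $z$**.

A set $L$ of positions on $B$ is *checkable* if, for every $D$, there are finite Boolean combinations of tests $\Phi_z$, one for each vertex $z$, with the following property. Whenever $w$ arises from the heaps of a position in $L$ by removing at most $D$ stones, we have $(w,z)\in L$ if and only if $\Phi_z$ holds at $w$. The *$L$-game* is the game on $B$ in which only moves into $L$ are allowed.

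**Theorem 3.1 (Referee).** *Let $L$ be a checkable set of $\kappa$-balanced positions on $B$. We can add finitely many vertices to $B$, with fixed heaps of size at most two, so that every position in $L$ has the same winner in the enlarged graph as in the $L$-game.*

### 3.1 The Construction

We allow directed arcs between vertices that start with one stone. Appendix A replaces each such arc by an undirected gadget. Every new vertex below has one stone, so it can be entered only once.

Take the formulas $\Phi_z$ for $D=R$, in disjunctive normal form. Let $\mathcal T$ contain the tests in these formulas and all surplus tests.

**Test gadgets.** For each $t=(u,\lambda)\in\mathcal T$, add vertices $y_t,f_t,g_t,\bar y_t,c_t,o_t$ and the arcs
$$y_t\to f_t\to g_t\to y_t,\qquad g_t\to o_t\to f_t,\qquad \bar y_t\to y_t,\qquad c_t\to f_t.$$
Join the *outlet* $o_t$ to $u$ by an undirected edge. For every $v\in V(B)$, add $\lambda(v)$ *tags*. Each tag has an undirected edge to $v$ and an arc to $f_t$.

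**Doors.** For each $z\in V(B)$, add a *main door* $d_z$ and $R$ *spare doors*, each with an undirected edge to $z$. Also add vertices $r_z,r'_z,r''_z$ and one vertex for each term of $\Phi_z$. The arcs are as follows.

1. Every door at $z$ has arcs to all $c_t$, and to $y_{\sigma_s}$ for all $s$ on the side of $z$.
2. The main door has an arc to each term vertex.
3. A term vertex has an arc to $\bar y_t$ for each of its literals "$t$ holds", an arc to $y_t$ for each of its literals "$t$ fails", and an arc to $r''_z$.
4. Each spare door has an arc to $r_z$. We also add $r_z\to r'_z\to d_z$ and $r''_z\to r'_z$.

Entering the main door accuses the previous player of leaving $L$. That player can name a term of $\Phi_z$ in defense, and the accuser can dispute one of its literals. The accused player can also step back to $z$. The spare doors punish this escape.

### 3.2 Accusations Are Decided Correctly

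In the next four lemmas, **all test gadgets are assumed unvisited** when the stated position arises.

**Lemma 3.2 (Trial).** *Whichever doors have been visited, the following hold.*

*(a) Entering $f_t$ wins. Entering $c_t$, $o_t$, or a tag loses.*

*(b) Entering $y_t$ wins exactly when $t$ holds at the current heaps of $B$. Entering $\bar y_t$ wins exactly when $t$ fails.*

*Proof.* (a) A player entering $f_t$ is answered at $g_t$, then enters $y_t$, and leaves the opponent stuck. This uses only that these three vertices were unvisited. From $c_t$, $o_t$, or a tag of $t$, the opponent can enter $f_t$.

(b) After a player enters $y_t$, the moves $f_t,g_t,o_t$ are forced. The same player must then enter $u$. Since $f_t$ is empty, the tags of $t$ are now ordinary leaves.

Every other way of leaving $B$ loses. The tags and outlets of other tests lose by the argument in (a). A door is answered at $c_t$, from which there is no move. What remains is the game on $B$ with the leaves prescribed by $\lambda$, where entering $u$ wins exactly when $t$ holds.

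Finally, entering $\bar y_t$ forces the opponent to enter $y_t$. ∎

**Lemma 3.3 (Taking Too Much).** *Suppose that the token is at $z$, and the heaps of $B$ arise from $\kappa$-balanced heaps by removing at least $R$ stones from $z$. Then the player to move wins.*

*Proof.* By Lemma 2.3(b), some maximum matching $M$ misses at least $\kappa+2$ stones of a neighbor $s$ of $z$. Fix a minimum cover $C$. Since $M$ matches all stones in $C$, we have $s\notin C$.

The player takes one unmatched stone from $s$, and then answers moves into $C$ by taking partners, as in Lemma 2.2. This keeps the player outside $C$ and on the side of $s$, with a reply to every move within $B$.

Suppose that the opponent leaves $B$. Tags and outlets lose by Lemma 3.2, so assume that the opponent enters a door. It is a door on the side of $s$. Let $M'$ consist of the pairs of $M$ whose stones are both still present. The current weight of $C$ is $|M'|$. At least $\kappa+1$ stones of $s$ lie outside $M'$, so every cover containing $s$ weighs at least $|M'|+\kappa+1$. Hence $\sigma_s$ holds, and the player wins by entering $y_{\sigma_s}$. ∎

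**Lemma 3.4 (No Stepping Back).** *Suppose that the token is at $z$, and the heaps of $B$ arise from $\kappa$-balanced heaps by removing $j\ge0$ stones from $z$. Suppose also that*

- *$d_z$ has been visited;*
- *at least $R-j$ spare doors at $z$ are unvisited;*
- *$r_z$ and $r'_z$ are both visited or both unvisited.*

*Then the player to move wins.*

*Proof.* For $j\ge R$, apply Lemma 3.3. We proceed by downward induction on $j$. The player enters a spare door, and the opponent has at most four kinds of reply.

Returning to $z$ increases $j$, so induction applies. Entering $c_t$ loses by Lemma 3.2. Entering $y_{\sigma_s}$ loses because $s$ is on the side of $z$, where surplus tests fail. Entering $r_z$ is answered at $r'_z$, which leaves no move because $d_z$ is empty. ∎

**Lemma 3.5 (Accusation).** *Suppose that no new vertex has been visited, the token is at $z$, and the heaps $w$ of $B$ arise from $\kappa$-balanced heaps by removing zero or more stones from $z$. Then entering a spare door loses, and entering $d_z$ wins exactly when $\Phi_z$ fails at $w$.*

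*Proof.* As above, a player at a door of $z$ loses by following an arc of type 1.

Suppose that Alice enters a spare door. Bob enters $r_z$, Alice must enter $r'_z$, and Bob enters $d_z$. If Alice now returns to $z$, Lemma 3.4 applies with $j\ge1$ and $R-1$ spare doors, so Bob wins. If she enters a term vertex, Bob enters $r''_z$ and she is stuck. Thus Alice loses.

Suppose instead that Alice enters $d_z$. If Bob returns to $z$, he loses by Lemma 3.4. His only remaining choice is a term vertex. From there, Alice loses by entering $r''_z$, since Bob answers at $r'_z$. By Lemma 3.2, her other moves include a winning one exactly when the term has a false literal. Therefore Bob wins exactly when some term of $\Phi_z$ is true. ∎

*Proof of Theorem 3.1.* We induct on the number of stones in $B$. Consider $(w,z)\in L$, with all new vertices unvisited. Since $\Phi_z$ holds, every move out of $B$ loses by Lemmas 3.2 and 3.5.

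Now consider a move within $B$, to a position $(w',z')\notin L$. If it removes at least $R$ stones, it loses by Lemma 3.3. Otherwise, $\Phi_{z'}$ fails at $w'$, and the opponent wins by entering $d_{z'}$.

The remaining moves are exactly those of the $L$-game, and induction applies to each of them. Lemma A.1 removes the arcs. ∎

## 4 Counting with Heaps That Only Shrink

A *counter game* has $k$ counters with values in $\mathbb N$, finite disjoint state sets $S,S'$, and maps $\mathrm{dec}:S\to[k]$ and $\mathrm{inc}:S'\to[k]$. Transitions lead from $S$ to $S'$ or from $S'$ to $S$. Each transition is *enabled* by a Boolean condition on which counters are zero. A round starting in $s\in S$ has four steps.

1. Counter $\mathrm{dec}(s)$ decreases by one. Left loses if it was zero.
2. Right chooses an enabled transition $s\to s'$.
3. Counter $\mathrm{inc}(s')$ increases by one.
4. Left chooses an enabled transition from $s'$. Its target starts the next round.

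A player with no transition to choose loses. The following consequence of standard simulations is proved in Appendix B.

**Lemma 4.1 (Counters Suffice).** *For every $A\in\mathrm{DTIME}(2^{O(n)})$, there are a counter game and a start state with the following property. From an input of length $n$, we can compute in polynomial time initial counter values and a number $T$, all at most $2^{O(n)}$. Every play begins at most $T$ rounds, and Left wins exactly when the input belongs to $A$.*

### 4.1 The Board and Its Script

Fix a counter game. Identify its states with distinct integers in $\{2,\dots,\beta-1\}$, for a suitable constant $\beta$.

The bipartite graph $B$ has sides
$$V_L=\{P^*,Q_1,Q_2,a_1,\dots,a_k\},\qquad V_R=\{Q^*,P_1,P_2,b_1,\dots,b_k,m\}.$$
Its edges are
$$P^*P_1,\quad P^*P_2,\quad Q^*Q_1,\quad Q^*Q_2,\quad P_2Q_1,\quad Q_2P_1,$$
together with $P_1a_i$, $Q_1b_i$, $a_ib_i$ and $a_im$ for every $i$. Left enters $V_L$, and Right enters $V_R$.

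We store information in differences of heaps:
$$p=w(P^*)-w(P_1)-w(P_2),\qquad q=w(Q^*)-w(Q_1)-w(Q_2),$$
$$x_i=w(a_i)-w(b_i),\qquad h=w(m)-\sum_i x_i.$$
Counter $i$ is represented by $x_i-1$. The differences $p$ and $q$ carry the state. The difference $h$ records the size of a move on a counter, even when that counter is very large.

Let $L$ consist of the positions in which **every $x_i\ge1$** and some row of the following table applies, with $s\in S$ and $s'\in S'$.

| Row | Token | $p$ | $q$ | $h$ | Further condition |
|---|---|---|---|---|---|
| 0 | $P_1$ | $\beta$ | $s$ | 1 | |
| 1 | $a_{\mathrm{dec}(s)}$ | $\beta$ | $s$ | 2 | |
| 2 | $P_1$ | $\beta+1$ | $s$ | 2 | |
| 3 | $P^*$ | 1 | $s$ | 2 | $w(P_2)>\beta$ |
| 4 | $P_2$ | $s'$ | $s$ | 2 | $s\to s'$ is enabled |
| 5 | $Q_1$ | $s'$ | $\beta$ | 2 | |
| 6 | $b_{\mathrm{inc}(s')}$ | $s'$ | $\beta$ | 1 | |
| 7 | $Q_1$ | $s'$ | $\beta+1$ | 1 | |
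| 8 | $Q^*$ | $s'$ | 1 | 1 | $w(Q_2)>\beta$ |
| 9 | $Q_2$ | $s'$ | $s$ | 1 | $s'\to s$ is enabled |

Left moves from even rows, and Right from odd rows.

Every position in $L$ is $\kappa$-balanced for $\kappa=\beta+3$. Indeed, match all stones of $P_1,P_2$ into $P^*$, of $Q_1,Q_2$ into $Q^*$, and of $b_i$ into $a_i$. Then match the remaining $x_i$ stones of each $a_i$ into $m$. This misses $p$ stones in $V_L$ and $q+h$ stones in $V_R$.

### 4.2 The Referee Can Read the Script

**Lemma 4.2 (Isolation).** *Let $Z$ be contained in a cover of weight at most $\tau(w)+K$. Let $u\notin Z$ and $\ell\in\mathbb N$. The test*
$$\bigl(u,\ (K+\ell+1)\mathbf 1_Z+\ell\,\mathbf 1_u\bigr)$$
*holds exactly when $u$ lies in no minimum cover of $B-Z$ for the weights $w-\ell\,\mathbf 1_u$.*

*Proof.* Put $J=K+\ell+1$. After the test's discounts, a cover that omits a vertex of $Z$ weighs at least $\tau(w)-J(|Z|-1)-\ell$. The given cover weighs at most $\tau(w)+K-J|Z|$, which is smaller by one. Hence every minimizer contains $Z$. The minimizers are therefore the unions of $Z$ with minimizers on $B-Z$. ∎

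**Lemma 4.3 (Reading the Board).** *The set $L$ is checkable.*

*Proof.* Fix $D$, and put $K=\kappa+D$. Consider the covers $V_L$, $V_R$ and
$$C_0=\{P_1,P_2,Q_1,Q_2,m,b_1,\dots,b_k\}.$$
In a position of $L$, all three weigh at most $\tau+\kappa$. For $C_0$, this follows from $w(C_0)=w(V_R)-q$. After at most $D$ stones are removed, all three weigh at most $\tau+K$.

Each set $Z$ below lies in one of these covers. Lemma 4.2 therefore gives the following tests.

| $Z$ | $u$ | Component of $u$ in $B-Z$ | The test holds exactly when |
|---|---|---|---|
| $V_L\setminus\{P^*\}$ | $P^*$ | path $P_1,P^*,P_2$ | $p>\ell$ |
| $V_R\setminus\{Q^*\}$ | $Q^*$ | path $Q_1,Q^*,Q_2$ | $q>\ell$ |
| $C_0\setminus\{b_i\}$ | $a_i$ | edge $a_ib_i$ | $x_i>\ell$ |
| $V_L$ | $P_2$ | single vertex | $w(P_2)>\ell$ |
| $V_R$ | $Q_2$ | single vertex | $w(Q_2)>\ell$ |
| $\{P_1,P_2,Q_1,Q_2\}$ | $m$ | paths $m,a_i,b_i$ | $w(m)-\sum_i\max(x_i,0)>\ell$ |

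For the last line, the cheapest cover of the component that avoids $m$ weighs $\sum_i w(a_i)$. The cheapest one that contains $m$ weighs $w(m)-\ell+\sum_i\min(w(a_i),w(b_i))$.

The third line checks that every $x_i\ge1$, and whether $x_i=1$. When every $x_i\ge1$, the last line tests $h>\ell$. For each token vertex, membership in $L$ is a finite Boolean combination of these comparisons. ∎

### 4.3 Following the Script

Call a move from one row to the next, or from row 9 to row 0, an *advance*.

**Lemma 4.4 (The Only Detours).** *Every move of the $L$-game is an advance or one of four retreats: $3\to2$ or $9\to8$ by Right, and $4\to3$ or $8\to7$ by Left.*

*Proof.* A move at $P^*,P_1$ or $P_2$ changes only $p$ among our differences. A move at $Q^*,Q_1$ or $Q_2$ changes only $q$. A move at $a_i$ lowers $x_i$ and raises $h$ by the same amount, and a move at $b_i$ does the reverse. No row has its token at $m$.

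We classify moves by the vertex entered, using the parity of the rows and the differences that stay unchanged.

- Entering $a_i$ preserves $p=\beta$, so the move is $0\to1$.
- Entering $P_1$ preserves $q\in S$ and $h$, so the move is $9\to0$, $1\to2$ or $3\to2$.
- Entering $P^*$ starts at $P_1$ or $P_2$ and preserves $h=2$, so the move is $2\to3$ or $4\to3$.
- Entering $P_2$ starts at $P^*$ or $Q_1$ and preserves $q\in S$, so the move is $3\to4$.
- Entering $b_i$ preserves $q=\beta$, so the move is $5\to6$.
- Entering $Q_1$ preserves $p\in S'$ and $h$, so the move is $4\to5$, $6\to7$ or $8\to7$.
- Entering $Q^*$ starts at $Q_1$ or $Q_2$ and preserves $h=1$, so the move is $7\to8$ or $9\to8$.
- Entering $Q_2$ starts at $Q^*$ or $P_1$ and preserves $p\in S'$, so the move is $8\to9$. ∎

Ten advances play one round of the counter game. The moves $0\to1$ and $5\to6$ change $h$ by one, so they perform exactly the required decrement and increment. Right chooses a transition at $3\to4$, and Left chooses one at $8\to9$.

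A retreat changes no counter. It only makes the opponent advance again, and the opponent may repeat the same choice. It does consume stones, so we must check that neither player can win by exhausting the board.

Suppose that the counter game starts in $s_0$ with counters $n_1,\dots,n_k$, and that every play begins at most $T$ rounds. Put $N=\beta(T+2)$. Place the token at $P_1$, and set
$$
\begin{aligned}
&w(P_1)=w(P_2)=w(Q_1)=w(Q_2)=w(b_i)=N, \qquad w(a_i)=N+n_i+1,\\
&w(P^*)=2N+\beta,\qquad w(Q^*)=2N+s_0,\qquad w(m)=1+\sum_i(n_i+1).
\end{aligned}\tag{1}
$$
This position belongs to row 0.

**Lemma 4.5 (Stalling Does Not Pay).** *From position (1), the winner of the counter game also wins the $L$-game.*

*Proof.* The winner always advances, chooses transitions according to a winning strategy, and repeats the previous choice after a retreat. At most $T$ rounds are begun. Since the $L$-game is finite, it suffices to show that the winner's advance is always available.

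Ten uninterrupted advances remove fewer than $\beta$ stones from each of $P_1,P_2,Q_1,Q_2$. Each $b_i$ loses at most one stone per round, with or without retreats, so it never runs out. The heaps $P^*,Q^*,a_i$ contain at least $p,q,x_i$ stones respectively. They can therefore always supply a move that leaves the corresponding difference positive.

Suppose that Left is the winner. Her strategy never leads to decrementing a zero counter, so she can advance from row 0. Since she never retreats, $P_2$ is entered at most once per round and $Q_1$ at most twice. Both heaps therefore stay above $\beta$. This permits her advances from rows 2, 4 and 6. At row 8, the condition $w(Q_2)>\beta$ supplies the stones for her chosen transition.

Suppose that Right is the winner. Since he never retreats, $Q_2$ is entered at most once per round and $P_1$ at most twice. Both stay above $\beta$, which permits his advances from rows 1, 7 and 9. He can advance from row 5 because $b_i$ is nonempty. At row 3, the condition $w(P_2)>\beta$ supplies the stones for his chosen transition. ∎

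## 5 Complexity Implications

*Proof of Theorem 1.1.* From heaps of total bit length $n$, at most $2^{O(n)}$ positions are reachable. Backward induction solves the game in time $2^{O(n)}$.

Choose $A\in\mathrm{DTIME}(2^{O(n)})$ that is EXPTIME-complete and is not in $\mathrm{DTIME}(2^n)$. For example, take the disjoint union of a padded EXPTIME-complete language and a language supplied by the time hierarchy theorem.

Lemma 4.1 gives a counter game for $A$. Build $B$ and $L$ from it. By Lemma 4.3, we may apply Theorem 3.1. The resulting graph depends only on the counter game, and not on the input. By Lemma 4.5, the first player wins from (1) exactly when the input belongs to $A$.

To handle loops, add an empty vertex with the same neighbors as $P_1$, and start the token there. This does not change the loopless game. A loop at the empty start vertex offers no move, so Lemma 2.1 gives the same winner for every placement of loops.

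This reduction runs in polynomial time, which proves EXPTIME-hardness. It produces a constant number of heaps, each of size $2^{O(n)}$, so its output has at most $dn$ bits for some constant $d$. An $O(2^{\varepsilon n})$ algorithm with $\varepsilon<1/d$ would put $A$ in $\mathrm{DTIME}(2^n)$. ∎

The construction also limits what can be decided about infinite families of positions.

**Corollary 5.1 (Beyond Computation).** *There are a fixed graph and start vertex for which the following Neighboring Nim problem is undecidable: given heap vectors $w$ and $d$, is $w+jd$ a first-player win for some $j\in\mathbb N$?*

*Proof.* Take a deterministic counter machine whose halting problem is undecidable [11], and regard halting as acceptance. Add a clock counter, initially $j$. Before each instruction, reject if the clock is zero, and otherwise decrement it.

The translation in Appendix B gives a counter game with $T=3j+3$. Left wins for some $j$ exactly when the original machine halts. Every heap in (1) is an affine function of $j$ with nonnegative integer coefficients, and the other heaps are constant. ∎

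## 6 Small Boards and Long Games: What Remains

On a bipartite board, the winner follows from a few minimum cuts, however large the heaps are. A fixed collection of heaps of size at most two can turn those same cuts into a way of enforcing rules. Three questions remain.

Our graph is far too large for a tabletop, and we have made no attempt to shrink it.

**Open Question 3 (A Playable Hard Board).** *How small can the graph in Theorem 1.1 be? Can it be planar?*

Theorem 1.2 determines winners, but it does not determine values in sums of games.

**Open Question 4 (Bipartite Nim-Values).** *Is it EXPTIME-hard to compute nim-values of Vertex NimG on bipartite graphs?*

Finally, our tests rely on vertex covers, so we have not settled the edge game of [8] and [4, Problem 6.2].

**Open Question 5 (Heaps on Edges).** *Is Edge NimG EXPTIME-complete?*

## Appendix A. One-Use Arcs

Replace an arc $x\to y$ by a path $x,a,b,c,e,y$ and one more vertex $d$, adjacent to $b$ and $c$. Put two stones on $c$ and one on each of $a,b,d,e$. These five vertices are private to the arc.

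**Lemma A.1 (One Way).** *Suppose that every arc joins vertices holding at most one stone, and that the token starts on a vertex incident to no arc. Replacing all arcs in this way preserves the winner.*

*Proof.* Whenever the token is at $x$ or $y$, that vertex is empty. Once $a$ and $e$ are empty, the gadget is *sealed*: it cannot be entered again, and its interior has no effect on play outside it.

*Forward.* Alice enters $a$ from $x$, and Bob must enter $b$. Alice has three options.

1. She enters $d$. Bob reduces $c$ to one, she must enter $e$, and Bob empties $c$ and wins.
2. She empties $c$. Bob enters $d$ and wins.
3. She reduces $c$ to one. If Bob enters $d$, she must empty $c$, Bob must enter $e$, and her only possible move is to $y$. If Bob instead enters $e$, she can go to $y$ or empty $c$. Emptying $c$ loses to a reply at $d$.

Thus entering $a$ wins exactly when entering $y$ is possible and wins with the gadget sealed.

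*Backward.* Alice enters $e$ from $y$. Bob's reply depends on whether $x$ is good with the gadget sealed.

If $x$ is good, Bob empties $c$. If Alice then enters $b$, he enters $d$ and wins. If she enters $d$, he enters $b$, she must enter $a$, and he wins by entering $x$.

If $x$ is not good, Bob reduces $c$ to one. If Alice enters $b$, he enters $a$. If she enters $d$, he empties $c$, she must enter $b$, and he enters $a$. In both cases her only possible move is to $x$, so she loses.

Backward entry therefore always loses, and forward entry has the same outcome as following the arc. The lemma follows by induction on the number of stones, where the induction allows gadgets with two empty endpoints to be sealed. ∎

## Appendix B. From Alternating Machines to Counter Games

*Proof of Lemma 4.1.* Chandra, Kozen and Stockmeyer [5] proved that $\mathrm{DTIME}(2^{O(n)})$ equals alternating linear space. Take a one-tape alternating machine for $A$ that uses linear space and branches at most two ways. Add a binary clock so that every computation path halts within $2^{O(n)}$ steps.

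Store the two halves of the tape as numbers in a fixed base, as in Minsky's simulation [11]. Moving the head requires multiplication and division by that base, which can be done with one auxiliary counter. We obtain a fixed alternating counter machine. Its instructions are increment, decrement, zero test, existential branch, universal branch, accept and reject, and it never decrements zero. Its initial counters are computable in polynomial time. Its counters stay below $2^{O(n)}$, and every path executes at most $T=2^{O(n)}$ instructions.

Add a *reservoir* counter with initial value $T+1$. Each instruction becomes a state $s\in S$, with private successor states in $S'$, and takes one round.

- An increment of counter $i$ decrements the reservoir and increments $i$.
- A decrement of counter $i$ decrements $i$ and increments the reservoir.
- Every other instruction uses the reservoir for both operations.

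At a universal branch, Right has two transitions, each with a single continuation. At an existential branch, Left has two transitions. At a zero test, Left has two transitions with complementary conditions. At an accepting instruction Right has no transition, and at a rejecting instruction Left has none. All other transitions are forced.

The reservoir never empties. Every play begins at most $T$ rounds, and Left wins exactly when the machine accepts. ∎
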